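\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thmIntro}{Theorem}
\newtheorem{lem}{Lemma}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\PPS}{\mathrm{PPS}}
\newcommand{\sort}{\operatorname{sort}}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\paragraph}[1]{\par\smallskip\noindent\emph{#1}.\quad}

\title[Polychromatic Kingman theory: a short proof]{Polychromatic Paintboxes, Kingman Representation,\\ and Martin Boundary: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polychromatic partition structure is a family of random partitions of colored elements which is consistent under uniform deletion. Dello Schiavo and Quattrocchi proved that these structures, the harmonic densities of the polychromatic Hoppe chain, and the probability measures on a polychromatic Kingman simplex form three affinely homeomorphic Bauer simplices, and that the Kingman simplex is the Martin boundary of the chain.

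We give a short, self-contained proof of the whole statement, including the characterization of extremal structures. It rests on two bounds for the probability that a sample contains a repetition, and on the strong law of large numbers. Symmetric-function identities, moment problems, and martingales are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the individuals in a sample are both grouped and colored, each group is described by a vector of color counts rather than by a size. Dello Schiavo and Quattrocchi~\cite{DSQ} extended Kingman's theory of partition structures~\cite{Kin78} to this setting. This note gives a short proof of their main result.

\subsection{Polychromatic partitions}
Fix $q\geq1$, and partition a finite set whose elements carry colors in $[q]=\{1,\dots,q\}$. The \emph{type} of the partition is the multiset $A$ of the color counts of its blocks. Thus, for $a\in\N_0^q\setminus\{0\}$, there are $A(a)$ blocks having $a_j$ elements of color $j$ for each $j$. We write $|A|$ for the number of elements, $\cA_n$ for the finite set of types with $|A|=n$ (the \emph{$q$-chromatic partitions of $n$}), and $\cA=\bigcup_{n\geq0}\cA_n$. The empty type is denoted by $0$.

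\paragraph{Partition structures}
For $m\leq n$ and $A\in\cA_n$, let $S_{m,n}(A,\cdot)$ be the law of the type that remains when $n-m$ elements are deleted one at a time, uniformly at random. A \emph{polychromatic partition structure} is a sequence $P_\bullet=(P_n)_{n\geq0}$, with $P_n$ a probability on $\cA_n$, such that
\begin{equation}\label{eq:cons}
P_m[B]=\sum_{A\in\cA_n}P_n[A]\,S_{m,n}(A,B),\qquad B\in\cA_m,\quad m\leq n.
\end{equation}
We write $\PPS$ for the set of these structures. The \emph{path law} of $P_\bullet$ is the law $\PP$ of a sequence $(\omega_n)_{n\geq 0}$ with $\omega_n\sim P_n$ and
\begin{equation}\label{eq:back}
\PP[\omega_{n-1}=B\mid\omega_n,\omega_{n+1},\dots]=S_{n-1,n}(\omega_n,B),\qquad B\in\cA_{n-1},\quad n\geq1.
\end{equation}
These conditions determine $\PP$. Its \emph{tail $\sigma$-algebra} is $\bigcap_n\sigma(\omega_n,\omega_{n+1},\dots)$.

\subsection{Main results}
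The two statements below are Theorems~1 and~2 of~\cite{DSQ}, together with the complements on the Martin compactification and on Bauer simplices in \cite[\S5.2]{DSQ}. The polychromatic Kingman simplex $\nabla$, its topology $\tau_*$, the functions $\psi_A$, and the empirical frequencies $X(A)\in\nabla$ are defined in \S\ref{ss:paint}. The polychromatic Hoppe chain (PHC), its set $\cH$ of harmonic densities, and the polychromatic Ewens weights $\cE$ are defined in \S\ref{ss:hoppe}.

\begin{thmIntro}[Polychromatic Kingman Representation]\label{t:rep}
For each Borel probability measure $\mu$ on $\nabla$, the formula
\begin{equation}\label{eq:rep}
P_n[A]=\int_\nabla\psi_A(x)\dd\mu(x),\qquad A\in\cA_n,\quad n\geq0,
\end{equation}
defines a polychromatic partition structure. Every such structure arises from exactly one $\mu$.
\end{thmIntro}

\begin{thmIntro}[Martin correspondence]\label{t:martin}
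Endow $\nabla$ with $\tau_*$, and $\PPS$ and $\cH$ with the topology of pointwise convergence.
\begin{enumerate}
\item[(i)] The space $\nabla$ is compact and metrizable. Its Borel sets are those of the product topology.
\item[(ii)] The map $\Theta\colon x\mapsto\big(\psi_B(x)/\cE(B)\big)_{B\in\cA}$ is a homeomorphism from $\nabla$ onto the Martin boundary of the PHC. The Martin compactification is $\cA\sqcup\nabla$, where $A_k\to x$ if and only if $|A_k|\to\infty$ and $X(A_k)\to x$.
\item[(iii)] The maps $\mu\mapsto P_\bullet\mapsto P_\bullet/\cE$ are affine homeomorphisms between the Bauer simplices $\cP(\nabla)$, $\PPS$, and $\cH$. The extremal structures are exactly the $\psi_\bullet(x)$. They correspond to the Dirac masses $\delta_x$ and to the minimal harmonic densities, which are exactly the $\Theta(x)$.
\item[(iv)] Under the path law of $P_\bullet$, the frequencies $X(\omega_n)$ converge a.s.\ to a limit with law $\mu$. The following are equivalent: $P_\bullet$ is extremal; the tail $\sigma$-algebra is trivial; the limit is deterministic.
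\end{enumerate}
\end{thmIntro}

\paragraph{The role of the ordering}
A point of $\nabla$ is a ranked list of frequency vectors, and for $q\geq2$ ranking is discontinuous. For instance, the pair $\big((0,\frac12+\varepsilon),(\frac12-\varepsilon,0)\big)$ is ranked for $\varepsilon>0$, but not for $\varepsilon=0$. The behavior of the ranking is the main obstacle to Kingman's argument identified in~\cite{DSQ}. We avoid it by weakening the requirement: we ask only that the $i$-th vector have mass at most $1/i$. This condition is closed, and it is all that the estimates use. The resulting compact space maps onto $\nabla$, and one truncation then gives both the compactness of $\nabla$ and the continuity of $\psi_A$.

\paragraph{Comparison with the original proof}
To our knowledge, \cite{DSQ} contains the only earlier proof of Theorems~\ref{t:rep} and~\ref{t:martin} for $q\geq2$. Its steps are replaced as follows.
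\begin{itemize}
\item Compactness is proved there by describing a set of atomic measures and following their atoms along weak limits. Continuity and consistency of $\psi_A$ come from a recursion in power sums and a limit formula for the dust. Here the truncation gives compactness and continuity, and consistency is the exchangeability of an i.i.d.\ sequence.
\item The measure $\mu$ is obtained there from a reverse martingale and a moment problem. Here it is a weak limit point of the laws of the empirical frequencies.
\item Uniqueness is proved there by showing that the $\psi_A$ span a separating algebra, and boundary points are reached by an explicit three-step approximation. Here both follow from the strong law of large numbers, as does the almost sure convergence.
\end{itemize}
We retain from~\cite{DSQ} the definitions, the paintbox description of $\psi_A$, the comparison of Borel structures, and the two computations in Lemmas~\ref{l:replace} and~\ref{l:reversal}. All the steps retained are proved again below.

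\paragraph{Related work}
The general scheme is classical, and we claim only its implementation for colored elements. The comparison of sampling with and without replacement, followed by a compactness argument, is how Diaconis and Freedman~\cite{DF80} derive de~Finetti's theorem. Gnedin~\cite{Gne97} parametrizes extremal composition structures by a compact space. Closest in method is Zhang's description~\cite{Zha26} of the Martin boundary of a graph of rooted trees. It combines a collision bound, a compact space of paintboxes, and the almost sure convergence of samples, and it notes that turning a box into dust matters only if the box is drawn twice. Partitions in which blocks, rather than elements, are colored are treated in~\cite{Ber06,Str}, and partially exchangeable ones in~\cite{FLPR}.

\paragraph{Monochromatic case}
For $q=1$, Theorem~\ref{t:rep} is due to Kingman~\cite{Kin78}, and Aldous~\cite{Ald85} deduced the paintbox representation from de~Finetti's theorem. The Martin boundary is described in~\cite[\S4]{KOO}. The bound $1/i$ on ranked frequencies is a standard device, used for instance in~\cite[Lem.~5.2]{KOO}. None of these results is assumed here.

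\section{Terminology and notation}

For vectors we write $|t|=\sum_j|t_j|$, $t^a=\prod_jt_j^{a_j}$ (with $0^0=1$), and $a!=\prod_ja_j!$. The standard basis of $\R^q$ is $e_1,\dots,e_q$. The type with a single block $a$ is $\one_a$, and $\one_0=0$. Set
\[
\Sigma=\{t\in[0,1]^q:|t|\leq1\},\qquad\Delta=\{t\in\Sigma:|t|=1\}.
\]
For a compact metrizable space $Z$, let $\cP(Z)$ be the set of its Borel probabilities, with the weak topology. It is a compact metrizable Bauer simplex whose extreme points are the Dirac masses \cite[\S II.4]{Alf}. We write $\rho f=\int f\dd\rho$.

\subsection{Paintboxes}\label{ss:paint}
A \emph{paintbox} is a sequence $x=(x_i)_{i\geq0}$ in $\Sigma$ with $\sum_{i\geq0}|x_i|=1$. The vector $x_0$ is its \emph{dust}. The \emph{polychromatic Kingman simplex} $\nabla$ is the set of paintboxes with $x_1\geq x_2\geq\cdots$ in the \emph{shortlex order}, which is the lexicographic order on $(|t|,t_1,\dots,t_q)$.

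For a paintbox $x$ and $A\in\cA_n$, set
\begin{equation}\label{eq:psi}
\psi_A(x)=n!\sum_{(a_i)}\ \prod_{i\geq0}\frac{x_i^{a_i}}{a_i!},
\end{equation}
where $(a_i)_{i\geq0}$ runs over the finitely supported sequences in $\N_0^q$ with $\sum_ja_{0,j}\one_{e_j}+\sum_{i\geq1}\one_{a_i}=A$. (In \cite[\S5.1]{DSQ} this series is first written as a sum over injective labelings of blocks, divided by the number of permutations of equal blocks.) Further set
\[
D(x)=\sum_{i\geq0}x_i\in\Delta,\qquad\rho_x=|x_0|\,\delta_0+\sum_{i\geq1}|x_i|\,\delta_{x_i}\in\cP(\Sigma),\qquad J(x)=\big(D(x),\rho_x\big).
\]
The topology $\tau_*$ on $\nabla$ is the pull-back via $J$ of the topology of $\Delta\times\cP(\Sigma)$.

\paragraph{Sorting}
Let $\sort(x)\in\nabla$ be obtained from a paintbox $x$ by keeping $x_0$, listing the non-zero $x_i$, $i\geq1$, in non-increasing shortlex order, and padding with zeros if the list is finite. This is possible because $|x_i|\to0$. Both $\psi_A$ and $J$ are symmetric in $(x_i)_{i\geq1}$ and ignore zero entries, so
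\begin{equation}\label{eq:sort}
\psi_A\circ\sort=\psi_A,\qquad J\circ\sort=J.
\end{equation}

\paragraph{Empirical frequencies}
If $A\in\cA_n$, $n\geq1$, has blocks $a_1,\dots,a_s$, we set
\[
X(A)=\sort(0,a_1/n,\dots,a_s/n,0,0,\dots)\in\nabla.
\]

\subsection{The polychromatic Hoppe chain}\label{ss:hoppe}
Fix $\theta>0$ and $\nu\in\cP(\Delta)$ charging the relative interior of $\Delta$, so that all moments $M_a=\int u^a\dd\nu(u)$ are positive. The PHC is the Markov chain on $\cA$ whose transitions from $B\in\cA_{n-1}$ are
\begin{equation}\label{eq:T}
T(B,B+\one_{e_j})=\frac{\theta M_{e_j}}{\theta+n-1},\qquad
T(B,B-\one_b+\one_{b+e_j})=\frac{|b|\,B(b)}{\theta+n-1}\,\frac{M_{b+e_j}}{M_b},
\end{equation}
for $j\in[q]$ and $B(b)>0$. They add up to $1$ because $\sum_jM_{b+e_j}=M_b$. The \emph{polychromatic Ewens weights} are the positive numbers
\begin{equation}\label{eq:E}
\cE(A)=\frac{n!}{\theta(\theta+1)\cdots(\theta+n-1)}\prod_{a\neq0}\frac{\kappa_a^{A(a)}}{A(a)!},\qquad\kappa_a=\frac{\theta\,(|a|-1)!}{a!}\,M_a,\qquad A\in\cA_n.
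\end{equation}

A function $h\colon\cA\to[0,\infty)$ is \emph{harmonic} if $Th=h$. The set $\cH$ of \emph{harmonic densities} consists of those with $h(0)=1$. A density $h$ is \emph{minimal} if every harmonic $g\leq h$ is a multiple of $h$. With $G=\sum_{t\geq0}T^t$, the \emph{Martin kernel} is $K(B,A)=G(B,A)/G(0,A)$. The \emph{Martin compactification} is the closure of $\{K(\cdot,A):A\in\cA\}$ in $\R^{\cA}$. The \emph{Martin boundary} consists of the limits of $K(\cdot,A_k)$ along sequences with $|A_k|\to\infty$.

\section{Polychromatic Kingman Representation}

\subsection{Proof structure}
Sampling leads from $\nabla$ to $\cA_n$, and $X$ leads back. For large $n$, sampling from $X(A)$ is almost the same as deleting from $A$ (Lemma~\ref{l:replace}), and the frequencies of a sample from $x$ are close to $x$ (Lemma~\ref{l:lln}). Given compactness (Lemma~\ref{l:compact}), the first fact yields the existence of $\mu$, and the second its uniqueness.

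\subsection{Sampling}
Let $x$ be a paintbox. Under $\PP_x$, let $(\beta_r,\gamma_r)_{r\geq1}$ be i.i.d., equal to $(i,j)\in\N_0\times[q]$ with probability $x_{i,j}$. Give the integer $r$ the color $\gamma_r$, and put $r\neq s$ in the same block when $\beta_r=\beta_s\neq0$. Let $\omega_n$ be the type of the resulting partition of $[n]$.

\begin{lem}[Paintbox sampling]\label{l:sample}
Under $\PP_x$, the type $\omega_n$ has law $A\mapsto\psi_A(x)$, and \eqref{eq:back} holds. In particular, $\psi_\bullet(x)\in\PPS$.
\end{lem}

\begin{proof}
Each term of \eqref{eq:psi} is the multinomial probability that every pair $(i,j)$ occurs $a_{i,j}$ times among the first $n$ draws. This gives the law of $\omega_n$. Swapping the draws $n$ and $r\leq n$ preserves $\PP_x$ and leaves $\omega_n,\omega_{n+1},\dots$ unchanged. Given these, $\omega_{n-1}$ is thus distributed as the type obtained by deleting $r$ from $[n]$. Averaging over $r\in[n]$ gives \eqref{eq:back}, which implies \eqref{eq:cons}.
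\end{proof}

\begin{lem}[Replacement]\label{l:replace}
For $A\in\cA_n$ and $B\in\cA_m$, with $m\leq n$ and $n\geq1$,
\[
\big|S_{m,n}(A,B)-\psi_B(X(A))\big|\leq\frac1n\binom m2.
\]
\end{lem}

\begin{proof}
Draw $m$ elements independently and uniformly from a partition of type $A$, and group the draws by the block they fall in. This is paintbox sampling from $X(A)$, so the resulting type has law $\psi_\bullet(X(A))$. Conditionally on the elements being distinct, it has law $S_{m,n}(A,\cdot)$. They fail to be distinct with probability at most $\binom m2/n$.
\end{proof}

\subsection{Compactness and continuity}

\begin{lem}\label{l:compact}
The space $(\nabla,\tau_*)$ is compact and metrizable, and every $\psi_B$ is continuous on it. Its Borel sets are those of the product topology.
\end{lem}

\begin{proof}
For $t\neq0$, the number of $i\geq1$ with $x_i=t$ is $\rho_x\{t\}/|t|$. Hence, for $x\in\nabla$, the measure $\rho_x$ determines $(x_i)_{i\geq1}$, and then $D(x)$ determines $x_0$. So $J$ is injective on $\nabla$, and $\tau_*$ is metrizable.

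\paragraph{Step 1: Unranked paintboxes}
Let $Y\supset\nabla$ be the set of paintboxes with $|x_i|\leq1/i$ for all $i\geq1$. In the coordinates $(p,x_1,x_2,\dots)$, where $p=D(x)$, it is the subset of $\Delta\times\Sigma\times\Sigma\times\cdots$ defined by the closed conditions
\[
|x_k|\leq1/k,\qquad x_1+\cdots+x_k\leq p\ \text{ componentwise},\qquad k\geq1.
\]
We give $Y$ the product topology in these coordinates, which makes it compact.

\paragraph{Step 2: Truncation}
For $x\in Y$ let $x^{[k]}=(p-x_1-\cdots-x_k,\,x_1,\dots,x_k,0,0,\dots)$. A sample from $x^{[k]}$ is obtained from a sample from $x$ by resetting every label $\beta_r>k$ to $0$. This does not change $\omega_m$, unless two of $\beta_1,\dots,\beta_m$ are equal and larger than $k$. Therefore, for $B\in\cA_m$,
\[
\big|\psi_B(x)-\psi_B(x^{[k]})\big|\leq\binom m2\sum_{i>k}|x_i|^2\leq\frac1k\binom m2.
\]
Likewise, for $f\in C(\Sigma)$,
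\[
\big|\rho_xf-\rho_{x^{[k]}}f\big|\leq\sum_{i>k}|x_i|\,\big|f(x_i)-f(0)\big|\leq\sup_{|t|\leq1/k}\big|f(t)-f(0)\big|.
\]
Both bounds tend to $0$ uniformly on $Y$. Moreover, $\psi_B(x^{[k]})$ and $\rho_{x^{[k]}}f$ are finite sums of continuous functions of $p,x_1,\dots,x_k$. Thus $\psi_B$ and $J$ are continuous on $Y$.

\paragraph{Step 3: Sorting}
Since $J\circ\sort=J$, the surjection $\sort\colon Y\to(\nabla,\tau_*)$ is continuous. Hence $\nabla$ is compact. If $C\subset\R$ is closed, then by \eqref{eq:sort} the set $\nabla\cap\psi_B^{-1}(C)=\sort\big(Y\cap\psi_B^{-1}(C)\big)$ is compact. Hence $\psi_B$ is $\tau_*$-continuous.

\paragraph{Step 4: Borel sets}
In the product topology of $\Sigma^{\N_0}$, the set $\nabla$ is Borel, and $D$ and $x\mapsto\rho_xf$ are convergent series of continuous functions on it. So the identity is a Borel map from this topology to $\tau_*$. A Borel bijection between standard Borel spaces has a Borel inverse \cite[Cor.~15.2]{Kec}, which gives the last assertion.
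\end{proof}

From now on, $\nabla$ carries the topology $\tau_*$.

\subsection{Convergence of the empirical frequencies}

\begin{lem}\label{l:lln}
For every $x\in\nabla$ we have $X(\omega_n)\to x$, $\PP_x$-a.s.
\end{lem}

\begin{proof}
Let $y^n_{i,j}$ be the fraction of the first $n$ draws equal to $(i,j)$. By the strong law of large numbers, a.s.\ $y^n_i\to x_i$ for all $i\geq0$. Since $y^n$ and $x$ both have total mass $1$, Scheff\'e's lemma gives $\varepsilon_n:=\sum_{i\geq0}|y_i^n-x_i|\to0$.

The blocks of $\omega_n$ are the non-zero vectors $ny^n_i$, $i\geq1$, together with $ny^n_{0,j}$ singletons of each color $j$. Thus $D(X(\omega_n))=\sum_{i\geq0}y_i^n\to D(x)$, and, for every $f\in C(\Sigma)$,
\[
\rho_{X(\omega_n)}f=\sum_{j=1}^qy^n_{0,j}\,f(e_j/n)+\sum_{i\geq1}|y^n_i|\,f(y^n_i).
\]
Replacing the weights $y^n_{0,j}$ and $|y^n_i|$ by $x_{0,j}$ and $|x_i|$ changes the right-hand side by at most $\varepsilon_n\|f\|_\infty$. By dominated convergence, it therefore tends to $|x_0|f(0)+\sum_{i\geq1}|x_i|f(x_i)=\rho_xf$.
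\end{proof}

\subsection{Proof of Theorem~\ref{t:rep}}
The first assertion follows by integrating Lemma~\ref{l:sample} against $\mu$. For the second, fix $P_\bullet\in\PPS$ and let $\mu_n$ be the image of $P_n$ under $X$.

\paragraph{Existence}
Average Lemma~\ref{l:replace} over $A\sim P_n$ and use \eqref{eq:cons}. This gives
\[
\Big|P_m[B]-\int_\nabla\psi_B\dd\mu_n\Big|\leq\frac1n\binom m2,\qquad B\in\cA_m,\quad m\leq n.
\]
By Lemma~\ref{l:compact}, the sequence $(\mu_n)_n$ has a weak limit point, and every limit point satisfies \eqref{eq:rep}.

\paragraph{Uniqueness}
Let $\mu$ be any probability satisfying \eqref{eq:rep}. For $f\in C(\nabla)$, Lemmas~\ref{l:sample} and~\ref{l:lln} and bounded convergence give
\[
\mu_nf=\sum_{A\in\cA_n}P_n[A]\,f(X(A))=\int_\nabla\mathbb E_x\big[f(X(\omega_n))\big]\dd\mu(x)\longrightarrow\mu f.
\]
So $\mu=\lim_n\mu_n$ is determined by $P_\bullet$.\qed

\section{The Martin correspondence}

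\subsection{Time reversal}
The parameters $\theta$ and $\nu$ enter the proof only through the following identity.

\begin{lem}\label{l:reversal}
For $A\in\cA_n$ and $B\in\cA_m$ with $m\leq n$,
\begin{equation}\label{eq:rev}
\cE(B)\,T^{n-m}(B,A)=\cE(A)\,S_{m,n}(A,B).
\end{equation}
Consequently, $K(B,A)=S_{m,n}(A,B)/\cE(B)$ if $m\leq n$, and $K(B,A)=0$ if $m>n$.
\end{lem}

\begin{proof}
Let $m=n-1$. Both sides of \eqref{eq:rev} vanish unless $A=B-\one_b+\one_a$, where $a=b+e_j$ and either $b=0$ or $B(b)>0$. The pair $(b,j)$ is then unique, and $S_{n-1,n}(A,B)=a_jA(a)/n$. By \eqref{eq:E},
\[
\frac{\cE(A)}{\cE(B)}\,S_{n-1,n}(A,B)=\frac{a_j\kappa_a}{\theta+n-1}\cdot\begin{cases}1&\text{if }b=0,\\ B(b)/\kappa_b&\text{if }b\neq0.\end{cases}
\]
Now $a_j\kappa_a$ equals $\theta M_{e_j}$ in the first case and $|b|\,\kappa_bM_a/M_b$ in the second. So the right-hand side is $T(B,A)$, as defined in \eqref{eq:T}. The general case follows by multiplying along the paths from $B$ to $A$ and summing.

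Each step of the chain adds one element. Hence $G(B,A)=T^{n-m}(B,A)$ for $m\leq n$, and $G(B,A)=0$ otherwise. In particular $G(0,A)=\cE(A)$, and the formula for $K$ follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:martin}}
Part (i) is contained in Lemma~\ref{l:compact}.

\paragraph{{\rm(ii)} Martin boundary}
The map $\Theta$ is continuous by Lemma~\ref{l:compact}, and injective by Theorem~\ref{t:rep} applied to Dirac masses. It is therefore a homeomorphism onto a compact subset of $\R^\cA$. If $|A_k|\to\infty$, then Lemmas~\ref{l:replace} and~\ref{l:reversal} give
\[
K(\cdot,A_k)-\Theta(X(A_k))\longrightarrow0\quad\text{pointwise on }\cA.
\]
Thus $K(\cdot,A_k)$ converges if and only if $X(A_k)$ converges to some $x\in\nabla$, and the limit is then $\Theta(x)$. Every $x$ occurs, by Lemma~\ref{l:lln}. So the Martin boundary is $\Theta(\nabla)$.

For $A\in\cA_n$, the function $K(\cdot,A)$ vanishes on all levels above $n$, and on $\cA_n$ it is non-zero exactly at $A$. By contrast, $\Theta(x)$ vanishes identically on no level. So the functions $K(\cdot,A)$ are distinct from one another and from the boundary points. As the levels are finite, the compactification is $\cA\sqcup\nabla$, and $A_k\to x$ forces $|A_k|\to\infty$.

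\paragraph{{\rm(iii)} Bauer simplices and minimality}
By Theorem~\ref{t:rep} and Lemma~\ref{l:compact}, the map $\mu\mapsto P_\bullet$ is a continuous affine bijection from a compact space onto a Hausdorff space. Hence it is a homeomorphism. By \eqref{eq:rev}, for any $h\colon\cA\to[0,\infty)$,
\[
\cE(B)\,(Th)(B)=\sum_{A\in\cA_n}h(A)\,\cE(A)\,S_{n-1,n}(A,B),\qquad B\in\cA_{n-1}.
\]
So $h$ is harmonic if and only if $h\cE$ satisfies \eqref{eq:cons}, and then $h\cE$ has mass $h(0)$ on every level. Thus $P_\bullet\mapsto P_\bullet/\cE$ is an affine homeomorphism onto $\cH$. The simplex structure and the extreme points are carried over from $\cP(\nabla)$.

By scaling, $\mu\mapsto\int\Theta\dd\mu$ is an additive, positively homogeneous bijection from the finite non-negative measures on $\nabla$ onto the harmonic functions. In each of these cones, one element is below another exactly when their difference lies in the cone, so the bijection is an order isomorphism. A probability measure dominates only its own multiples if and only if it is a Dirac mass. Hence the minimal densities are exactly the $\Theta(x)$.

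\paragraph{{\rm(iv)} Tail triviality}
Regard $\PP_x$ as the law of $(\omega_n)_n$, which is the path law of $\psi_\bullet(x)$ by Lemma~\ref{l:sample}. By \eqref{eq:back}, the path law of any $P_\bullet$ gives the cylinder $\{\omega_0=A_0,\dots,\omega_n=A_n\}$ the mass
\[
P_n[A_n]\prod_{k=1}^nS_{k-1,k}(A_k,A_{k-1}).
\]
So $x\mapsto\PP_x$ is measurable, and $\PP=\int\PP_x\dd\mu(x)$ by \eqref{eq:rep}. By Lemma~\ref{l:lln}, the tail-measurable limit $X_\infty=\lim_nX(\omega_n)$ exists $\PP$-a.s.\ and has law $\mu$. It is deterministic if and only if $\mu$ is a Dirac mass, that is, if and only if $P_\bullet$ is extremal. This is the case whenever the tail $\sigma$-algebra is trivial.

Conversely, let $\PP=\PP_x$, and let $F$ be a tail event with $\PP_x[F]>0$. Since $F\in\sigma(\omega_n,\omega_{n+1},\dots)$ for every $n$, identity \eqref{eq:back} still holds under $\PP_x[\,\cdot\mid F]$. This measure is therefore the path law of some partition structure. Under it $X_\infty=x$ a.s., so by the previous paragraph that structure is represented by $\delta_x$. Hence $\PP_x[\,\cdot\mid F]=\PP_x$, and $\PP_x[F]=1$.\qed

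\end{document}
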